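# Exact Criterion for the Specific-Heat Peak of Trapped Photon Gases at the Crossover from 2D to 1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photons in a dye-filled microcavity form a nearly ideal two-dimensional Bose gas, whose condensation softens when the harmonic trap is made anisotropic. We describe this crossover with errors that are controlled uniformly in the trap-aspect ratio $\lambda$. For a mean particle number $N$ and $g$ polarisations we prove that the specific heat exceeds the Dulong-Petit value $2Nk_B$ at some temperature if and only if $\lambda+1/\lambda<3N/g$. This criterion is exact for every $N$. We also derive the height of the peak throughout the range $1\le\lambda\ll N/g$, which separates finite-size rounding from dimensional softening. In addition, we give a closed form of the grand-canonical potential with an explicit error bound, and an effective dimension that is analytic across the transition and decreases monotonically from two to one.

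*Keywords:* Photon Bose-Einstein Condensate, Specific Heat, Dimensional Crossover

## 1. Introduction

In the thermodynamic limit a harmonically trapped ideal Bose gas condenses in two dimensions but not in one [1]. A finite one-dimensional gas nevertheless acquires a macroscopic ground-state population [2], and in very elongated traps condensation takes place in two steps [3, 4]. Photon gases [5] are well suited to test these ideas, because their specific heat follows the ideal-gas prediction [6].

Stein and Pelster [7] described the crossover of such a gas from 2D to 1D by an expansion of the grand-canonical potential. They observed that the peak of the specific heat fades as the trap is squeezed, and they proposed an effective dimension. They also pointed out two shortcomings: their summation over the squeezed direction has no systematic error estimate, and their effective dimension is discontinuous at the transition. The softening has since been measured [8], and that experiment had to distinguish it from ordinary finite-size rounding.

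Finite-size corrections at fixed anisotropy are known from Euler-Maclaurin and zeta-function methods [9–13]. For the anisotropic 2D trap, Xie [13] obtained the critical particle number and the chemical potential, and the specific heat was studied numerically in Ref. [14]. The specific-heat maximum of 3D traps was analysed in Ref. [15], and scaling forms of the critical region in Refs. [16, 17]. To our knowledge, none of these works determines at which anisotropy the peak is lost, or how its height behaves when $\lambda$ grows with $N$. We answer both questions, in the same grand-canonical model as Ref. [7].

Section 2 gives the potential with an error bound, and Sec. 3 treats the particle number. Section 4 contains the main results on the specific heat. Section 5 draws the phase diagram and defines the effective dimension. Technical steps are collected in two appendices.

## 2. Grand-Canonical Potential

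The trap frequencies are $\Omega$ and $\lambda\Omega$ with $\lambda\ge1$. The levels $\varepsilon_{jn}=\hbar\Omega[j+\lambda n+(1+\lambda)/2]$ carry the degeneracy $g$. With $\beta=1/k_BT$ we put

$$
b=\beta\hbar\Omega,\quad c=\lambda b,\quad a=\frac{\varepsilon_{00}-\mu}{\hbar\Omega}>0,\quad \alpha=ab,\quad y_{jn}=\alpha+bj+cn, \tag{1}
$$

and $\nu=N/g$. The potential is

$$
\Pi=-\frac g\beta\sum_{k=1}^\infty\frac{e^{-\alpha k}}{k}\,h(bk)\,h(ck),\qquad h(x)=\frac1{1-e^{-x}}. \tag{2}
$$

We use the polylogarithm $\zeta_l(x)=\sum_k x^k/k^l$, the digamma function $\psi$, and

$$
u(x)=\frac{x}{e^x-1},\qquad E(x)=\frac{(x/2)^2}{\sinh^2(x/2)}. \tag{3}
$$

Both $u$ and $E$ decrease strictly from 1 to 0.

The partial fractions $r(x)\equiv h(x)-1/x-1/2=\sum_{l\ge1}2x/(x^2+4\pi^2l^2)$ give, with Bernoulli numbers $B_{2m}$,

$$
r(x)=\sum_{m=1}^M\frac{B_{2m}x^{2m-1}}{(2m)!}+(-1)^Mr_M(x),\qquad 0<r_M(x)<\frac{2\zeta(2M+2)\,x^{2M+1}}{(2\pi)^{2M+2}}. \tag{4}
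$$

Following the idea of separating low levels before an Euler-Maclaurin summation [9], we keep $K\ge1$ levels exactly:

$$
h_{K,M}(x)=\sum_{j=0}^{K-1}e^{-jx}+e^{-Kx}\Big[\frac1x+\frac12+\sum_{m=1}^M\frac{B_{2m}x^{2m-1}}{(2m)!}\Big]\equiv\sum_i\gamma_i\,x^{l_i}e^{-j_ix}. \tag{5}
$$

Replacing $h$ by $h_{K,M}$ in (2) yields the finite sum

$$
\Pi_{K,M}=-\frac g\beta\sum_{i,i'}\gamma_i\gamma_{i'}\,b^{l_i}c^{l_{i'}}\,\zeta_{1-l_i-l_{i'}}\big(e^{-\alpha-j_ib-j_{i'}c}\big). \tag{6}
$$

Now $h-h_{K,M}=(-1)^Me^{-Kx}r_M$ and $h\ge1$. Maximising $e^{-Kx}x^{2M+1}$ therefore gives $|h_{K,M}/h-1|\le\eta$, with $\eta$ as below. All terms of (2) have the same sign, so for $\eta<1$

$$
(1-\eta)^2\le\frac{\Pi_{K,M}}{\Pi}\le(1+\eta)^2,\qquad \eta=\frac{\zeta(2M+2)}{\pi}\Big(\frac{2M+1}{2\pi eK}\Big)^{2M+1}. \tag{7}
$$

This holds for all $T$, $\mu$ and $\lambda$. It holds equally for every $\mu$-derivative of $\Pi$, in particular for $N$.

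The relative error is below $0.38\,\%$ for $K=M=1$, and below $10^{-5}$ for $K=2$, $M=3$. For $M=3K$ one has $\eta<e^{-6K}/3$. Equation (9) of Ref. [7] amounts to $K=1$, $M=0$ in the squeezed direction. For a dilute gas at $c=1$ it is off by $1-(1+3/2e)(1-1/e)\approx1.9\,\%$, even as $b\to0$.

## 3. Particle Number

Let $c\le1/2$ and $\ell=\ln(1/c)$. Appendix B.1 shows that

$$
b\nu=\frac{\zeta(2)}c+\Lambda(c)-\psi(a)+O\Big(c+\frac{a\ell}\lambda\Big), \tag{8}
$$

$$
\Lambda(c)=\ln\frac{\lambda}{\sqrt{2\pi}}+\frac{\lambda+1}{2\lambda}\,\ell+\frac\gamma{2\lambda}+J(\lambda),\qquad J(\lambda)=\int_0^\infty\frac{r(x)\,dx}{e^{\lambda x}-1}. \tag{9}
$$

Here $\gamma$ is Euler's constant and $0<J<\zeta(2)/(12\lambda^2)$. Throughout the paper, the constants implied by $O(\cdot)$ and $\asymp$ do not depend on $\lambda$.

### 3.1. Critical Particle Number

Removing the ground-state population $g/(e^{ab}-1)$ from (8) and letting $a\to0$ gives

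$$
N_c=\frac gb\Big[\frac{\zeta(2)}c+\Lambda(c)+\gamma+O(c)\Big]. \tag{10}
$$

For fixed $\lambda$ this order is known [12, 13]. What we need below is that the remainder stays small when $\lambda$ grows.

### 3.2. Critical Temperature

The semiclassical transition temperature $T_0$ is fixed by

$$
c_0\equiv\frac{\lambda\hbar\Omega}{k_BT_0}=\sqrt{\frac{\zeta(2)\lambda}{\nu}}. \tag{11}
$$

Define $T_c$ by $N=N_c$. If $c_0\ln\nu\to0$, then (10) yields

$$
\frac{T_c}{T_0}=1-\frac{c_0[\Lambda(c_0)+\gamma]}{2\zeta(2)}+O(c_0^2\ln^2\nu). \tag{12}
$$

If instead $c_0\ln\nu\to\infty$ as $\nu\to\infty$, then $T_c/T_0\to0$. Indeed, the levels with $n=0$ alone give $N_c\ge(g/b)\ln(1/b)$, so that $k_BT_c/\hbar\Omega=O(\nu/\ln\nu)$.

## 4. Specific Heat

Let $\mathcal C=C_N/(Nk_B)$ be the specific heat per particle at fixed mean particle number. With $S_l=\sum_{j,n}E(y_{jn})/y_{jn}^l$, the standard expression reads

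$$
\nu\,\mathcal C=S_0-\frac{S_1^2}{S_2}=\min_t\sum_{j,n}\frac{E(y_{jn})}{y_{jn}^2}(y_{jn}-t)^2\le\sum_{(j,n)\ne(0,0)}E(bj+cn). \tag{13}
$$

The last step takes $t=\alpha$ and uses that $E(y)/y^2$ decreases.

We rewrite (13) in terms of the probability $p_k$ that a particle belongs to an exchange cycle of length $k$ [18]. Averages over $p_k$ are denoted by $\langle\cdot\rangle$:

$$
p_k=\frac{e^{-\alpha k}h(bk)h(ck)}\nu,\qquad A=\Big\langle\frac1k\Big\rangle,\qquad\chi=\frac1{\langle k\rangle}=\frac\nu{S_2}. \tag{14}
$$

Under the weights $e^{-k(bj+cn)}$, the quantity $bj+cn$ has mean $m_k=[u(bk)+u(ck)]/k$ and variance $\sigma_k/k^2$, where $\sigma_k=E(bk)+E(ck)$. For real $k$ this variance equals $-\partial_km_k=\partial_k^2\ln p_k$. Since $E(y)/y^2=\sum_kke^{-ky}$, we obtain

$$
\mathcal C=\Big\langle\frac{\sigma_k}k\Big\rangle+\min_t\big\langle k(m_k-t)^2\big\rangle=\Big\langle\frac{\sigma_k}k\Big\rangle+\chi\sum_{j<k}jk\,p_jp_k(m_j-m_k)^2. \tag{15}
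$$

As a function of $1/k$, $m_k$ has the slope $\sigma_k$, which decreases with $k$. The steepest chord between integers is therefore the first one. Its slope is

$$
\bar\sigma=2(m_1-m_2)=\frac b{\sinh b}+\frac c{\sinh c},\qquad\sigma_2\le\bar\sigma\le\sigma_1 .
$$

For any $\sigma\ge\sigma_1$ and $s\ge\bar\sigma$, Eq. (15) thus implies

$$
\mathcal C\le\sigma p_1+s(A-p_1)+s^2\min_\tau\Big\langle\frac{(k\tau-1)^2}k\Big\rangle=(\sigma-s)p_1+s(s+1)A-s^2\chi. \tag{16}
$$

To estimate (16) we compare $p$ with a simpler distribution $p'$ on $k\ge1$. If both have the same mean and $p_k/p_k'$ is log-concave in $k$, then

$$
A\le A',\qquad p_1\le p_1',\qquad p_2/p_1\ge p_2'/p_1'. \tag{17}
$$

This is a form of a known ordering principle [19]. A proof is given in Appendix A.1.

### 4.1. Upper Bound

The semiclassical peak height is $C_*=6\zeta(3)/\zeta(2)\approx4.385$ [9]. We show that no finite system reaches it:

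$$
\mathcal C\le\frac{\sigma_1}2\Big(C_*-\frac\chi2\Big)<C_*\qquad\text{for all }N,\ \lambda,\ T. \tag{18}
$$

Taking $\sigma=s=\sigma_1<2$ in (16) and using $A\ge\chi$ gives $\mathcal C\le(\sigma_1/2)(6A-4\chi)$. Because $0<\sigma_k<2$, the sequence $p_k$ is log-convex and $k^2p_k$ is log-concave. With $\rho=p_2/p_1$ this means

$$
\rho^{k-1}\le p_k/p_1\le(4\rho)^{k-1}/k^2. \tag{19}
$$

It also allows us to use (17) with $p'_k\propto z^k/k^2$, where $z\in(0,1)$ is chosen to match the mean. Put $L=-\ln(1-z)$. Then $\zeta_2(z)=\int_0^Lu(x)\,dx$, $\chi=\zeta_2(z)/L$ and $A'=\zeta_3(z)/\zeta_2(z)$. It suffices to show $6A'-C_*\le7\chi/2$.

For $L\le2$, the bound $u(x)\ge1-x/2$ gives $\chi\ge1/2$, while $6A'-C_*\le6-C_*<7/4$. For $L\ge2$ we have $\zeta_2(z)\ge1$, hence $\chi\ge1/L$. Moreover $C_*/6\ge A'\zeta_2(z)/\zeta(2)$ and $A'\le1$, so that

$$
6A'-C_*\le\frac6{\zeta(2)}\int_L^\infty u(x)\,dx\le\frac{6L(L+1)}{\zeta(2)(e^L-1)}\,\chi\le3.43\,\chi .
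$$

The last step evaluates a decreasing function at $L=2$. This proves (18).

### 4.2. Existence of the Peak

Our main result is that, for every $N>0$ and $\lambda\ge1$,

$$
\boxed{\;C_N>2Nk_B\ \text{ at some temperature}\quad\Longleftrightarrow\quad\lambda+\frac1\lambda<\frac{3N}g\;} \tag{20}
$$

When the condition holds, $C_N$ has a global maximum at a finite temperature. When it fails, $C_N<2Nk_B$ at all temperatures.

The natural degeneracy parameter is

$$
\theta=\frac{p_2}{p_1^2}=\nu\tanh\frac b2\,\tanh\frac c2 . \tag{21}
$$

As $T\to\infty$ at fixed $\nu$ and $\lambda$, Eq. (19) shows that $p_2=\theta+O(b^4)$ and that cycles with $k\ge3$ contribute $O(b^4)$ to (15). Hence

$$
\mathcal C=\sigma_1+\theta+O(b^4)=2+\frac{bc}{12}\Big(3\nu-\lambda-\frac1\lambda\Big)+O(b^4), \tag{22}
$$

where the remainder may, in this step only, depend on $\nu$ and $\lambda$. Bose statistics raises the specific heat and level discreteness lowers it, and in two dimensions both effects are of order $T^{-2}$.

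If $\lambda+1/\lambda<3\nu$, then $\mathcal C$ approaches 2 from above. By (13) it vanishes as $T\to0$, so the maximum exists. The substance of (20) is the converse: no overshoot can survive at lower temperatures, where (22) does not apply.

Assume therefore $\nu\le(b^2+c^2)/(3bc)$, and set

$$
\delta=\min\{2-\sigma_1,\tfrac12\},\qquad\sigma=2-\delta,\qquad s=\frac2{1+\delta}.
$$

Then $\sigma\ge\sigma_1$ and $\sigma-s=\delta(1-\delta)/(1+\delta)>0$. Appendix A.2 shows that $s\ge\bar\sigma$, so (16) applies. It also shows that

$$
\theta\le\delta\qquad\text{whenever }\delta<\tfrac12 . \tag{23}
$$

For $c\ge1/2$ we compare $p$ with the Catalan distribution

$$
p'_k=\frac1k\binom{2k-2}{k-1}\vartheta^{k-1}(1-\vartheta)^k,\qquad0<\vartheta<\frac12 .
$$

The generating function $\sum_k\frac1k\binom{2k-2}{k-1}x^k=(1-\sqrt{1-4x})/2$, taken at $x=\vartheta(1-\vartheta)$, gives

$$
p_1'=1-\vartheta,\qquad\frac{p_2'}{p_1'^2}=\vartheta,\qquad\chi'=\frac{1-2\vartheta}{1-\vartheta},\qquad A'=2+\frac{\ln(1-\vartheta)}\vartheta. \tag{24}
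$$

We choose $\vartheta$ such that $\chi'=\chi$. Appendix A.3 verifies that $p_k/p_k'$ is log-concave for $c\ge1/2$. Then (17) gives $\vartheta\le\theta$. Together with (23) and $\vartheta<1/2$, this yields $\vartheta\le\delta$ in all cases.

Inserting (17) and (24) into (16) and expanding in $\vartheta$, we find

$$
\mathcal C\le H(\vartheta)\equiv\sigma-(\sigma-s)\vartheta+\sum_{j\ge1}\frac{s(sj-1)}{j+1}\,\vartheta^j. \tag{25}
$$

The function $H$ is convex and $H(0)=\sigma<2$. It thus remains to show $H(\delta)<2$. Substituting $\sigma$ and $s$ gives

$$
\frac{(1+\delta)^2}{\delta^2}\big[H(\delta)-2\big]=-2+\frac56\delta+\delta^2+2\sum_{i\ge2}\Big(\frac{2i+3}{i+3}-\frac1{i+2}\Big)\delta^i .
$$

The right-hand side increases with $\delta$, so only $\delta=1/2$ has to be checked. There $\sigma=3/2$ and $s=4/3$, and the closed forms (24) give

$$
H(\tfrac12)=\frac1{12}+\frac{56}9(1-\ln2)=1.9926\ldots<2 .
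$$

The remaining case $c<1/2$ is a dilute gas and is settled in Appendix A.4. This completes the proof of (20).

### 4.3. Height of the Peak

Let $\lambda/\nu\to0$, with $\lambda\ge1$ otherwise arbitrary. Put $\ell_0=\ln(1/c_0)$ and $\kappa=\nu^{-1/3}+c_0\ell_0$. Appendix B.2 proves that

$$
\max_T\mathcal C=C_*-\Delta+O(\kappa^2\ell_0),\qquad\Delta=\frac{C_*c_0}{\zeta(2)}\big[\Lambda(c_0)+G(w)\big]-c_0\Big(1+\frac1\lambda\Big), \tag{26}
$$

with the scaling function

$$
G(w)=\min_{a>0}\Big[\frac1{w\psi'(a)}-\psi(a)\Big],\qquad w=\frac{C_*\lambda c_0}{4\zeta(2)^2}\propto\sqrt{\frac{\lambda^3}\nu}. \tag{27}
$$

The maximum lies below $T_0$, at a relative distance $O(\kappa)$. To leading order,

$$
\Delta=\big[1+o(1)\big]\Bigg[3\Big(\frac{C_*^2}\nu\Big)^{1/3}+\frac{3C_*}{4\sqrt{\zeta(2)}}\sqrt{\frac\lambda\nu}\,\ln\frac\nu\lambda\Bigg]. \tag{28}
$$

The two coefficients are approximately $8.04$ and $2.56$. The first term is the finite-size rounding and does not depend on $\lambda$. The second is the dimensional softening.

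The condition $\lambda/\nu\to0$ is also necessary for $\mathcal C\to C_*$. No level holds more particles than the ground state, and $h(x)>1/x$. These two facts give

$$
\chi\ge1-e^{-\alpha},\qquad bc\nu\ge\zeta_2(e^{-\alpha}). \tag{29}
$$

By (18), $\mathcal C\to C_*$ forces $c\to0$ and $\chi\to0$. Then (29) gives $\alpha\to0$ and $\lambda/\nu=c^2/(bc\nu)\to0$.

## 5. Phase Diagram and Effective Dimension

For large $\nu$, the results above divide the crossover into five regimes.

| Trap-aspect ratio | Specific heat | Ground state |
|---|---|---|
| $\lambda\ll\nu^{1/3}/\ln^2\nu$ | peak near $T_0$, same leading deficit as for $\lambda=1$ | $T_c\simeq T_0$ |
| $\nu^{1/3}/\ln^2\nu\ll\lambda\ll\nu/\ln^2\nu$ | peak near $T_0$, deficit set by the anisotropy | $T_c\simeq T_0$ |
| $\nu/\ln^2\nu\ll\lambda\ll\nu$ | peak near $T_0$, height still tends to $C_*$ | $T_c\ll T_0$ |
| $\lambda\asymp\nu$ and $\lambda+1/\lambda<3\nu$ | peak above 2, bounded away from $C_*$ | $T_c\ll T_0$ |
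| $\lambda+1/\lambda\ge3\nu$ | below 2 at all temperatures | $T_c\ll T_0$ |

The third regime is the two-dimensional counterpart of two-step condensation [3, 4]. In it the caloric peak is not located at $T_c$.

Reference [7] defines the effective dimension by different formulas in the two phases. A single definition suffices. Let $U_x$ and $U_y$ be the energies of the two directions above their zero-point values, which the virial theorem relates to the two cloud widths. In a semiclassical harmonic trap each direction carries the same energy in either phase. We therefore set

$$
d=\frac{U_x+U_y}{U_x}=1+\frac{\sum_kW_kq_k}{\sum_kW_k},\qquad q_k=\frac{u(ck)}{u(bk)},\qquad W_k=\frac{e^{-\alpha k}h(ck)E(bk)}{k^2}, \tag{30}
$$

where we used $h(x)u(x)=E(x)/x$.

This $d$ is real-analytic in $N$, $T$ and $\lambda$, and it equals 2 for $\lambda=1$. It decreases strictly with $\lambda$ at fixed $N$ and $T$. For $\lambda>1$ it also decreases strictly with $N$. For all particle numbers it obeys

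$$
\max\Big\{1,\;2-\frac{\zeta(2)}{\zeta(3)}\,\lambda b\Big\}\le d\le1+\lambda\,\frac{e^b-1}{e^{\lambda b}-1}. \tag{31}
$$

Analyticity follows from the implicit function theorem, since $\partial\nu/\partial\alpha=-S_2\ne0$.

For the monotonicity, note that $x\,\partial_x\ln u=1-xh(x)$ decreases from 0. Hence $q_k$ decreases with $\lambda$, and for $\lambda>1$ with $k$. Raising $N$ or $\lambda$ lowers $\alpha$, which shifts the weights $W_k$ towards larger $k$. The change of $h(ck)$ acts in the same direction, because $\partial_c\ln h(ck)=-u(ck)/c$ increases with $k$. By Chebyshev's sum inequality the average in (30) decreases.

The upper bound in (31) is $1+q_1$. For the lower bound it suffices to take $\alpha=0$. We use $q_k\ge u(ck)$, $h(x)[1-u(x)]\le1$ and $h(x)>1/x$ to get

$$
2-d\le c\,\frac{\sum_kE(bk)k^{-2}}{\sum_kE(bk)k^{-3}}\le c\,\frac{\zeta(2)}{\zeta(3)},
$$

again by Chebyshev's inequality. For small $b$, Eq. (31) turns the intuitive criterion of Ref. [7], which compares $\lambda$ with $k_BT/\hbar\Omega$, into a bound valid in both phases.

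## 6. Conclusions

The overshoot of the specific heat above the Dulong-Petit value disappears exactly at $\lambda+1/\lambda=3N/g$. The peak always stays below its semiclassical height and approaches it if and only if $g\lambda/N\to0$. In that limit Eqs. (26)–(28) give the deficit, including the competition between finite size and anisotropy. The closed form (6) and the dimension (30) remove the two shortcomings noted in Ref. [7].

Our results concern the ideal gas in the grand-canonical ensemble and in a trap of infinite depth. The criterion (20) makes no statement about local maxima below $2Nk_B$. We have not made the constants in the remainders of (8) and (26) explicit. The shallow traps of Ref. [8] and the canonical ensemble require a separate analysis.

## Appendix A. Inequalities for the Cycle Distribution

### A.1. Proof of (17)

Let $p\ne p'$. By log-concavity, the set on which $p_k>p_k'$ is a non-empty interval. If it contained $k=1$ or were unbounded, $p-p'$ would change sign only once and the means would differ. Hence it is $[k_1,k_2]$ with $2\le k_1\le k_2<\infty$, and $p_1\le p_1'$.

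Since $p_{k_1}/p'_{k_1}>p_1/p_1'$, log-concavity forces $p_2/p_2'>p_1/p_1'$.

Finally, let $Q(k)$ be the affine function that agrees with $1/k$ at $k_1-\frac12$ and $k_2+\frac12$. By convexity, $[1/k-Q(k)](p_k-p_k')\le0$ for every $k$. On summing over $k$ the affine part drops out, and $A\le A'$ follows.

### A.2. Hyperbolic Inequalities

Write $\delta_x=1-E(x)$ and $v=x/2$, so that $2-\sigma_1=\delta_b+\delta_c$. From $\sinh v/v\le e^{v^2/6}$ we get $\delta_x\le x^2/12$.

Next we show

$$
\frac x{\sinh x}\le1-\frac{2\delta_x}{1+\delta_x}.
$$

This is equivalent to the known Wilker-type inequality $v\coth v+v^2/\sinh^2v\ge2$. After multiplication by $\sinh^2v$, the difference of the two sides of the latter is $\sum_{m\ge2}(m/2-1)x^{2m}/(2m)!\ge0$. Since $t/(1+t)$ is subadditive, adding the cases $x=b$ and $x=c$ gives $\bar\sigma\le2/(1+\delta_b+\delta_c)\le s$.

For (23), the assumption $\nu\le(b^2+c^2)/(3bc)$ and $\tanh v\le v$ yield

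$$
\theta\le\frac b6\tanh\frac b2+\frac c6\tanh\frac c2 .
$$

As $\delta_3=0.5037\ldots>1/2$, the condition $\delta<1/2$ implies $b,c<3$. It thus suffices to prove $(v/3)\tanh v\le\delta_x$ for $v\le3/2$. This is the statement $F(v)\ge0$ for

$$
F(v)=12\cosh v\,(\sinh^2v-v^2)-4v\sinh^3v=\sum_{m\ge1}\big[3^{2m-1}(9-2m)-48m^2+30m-3\big]\frac{v^{2m}}{(2m)!}.
$$

The bracket equals $0,0,384,1536$ for $m=1,\dots,4$ and is negative for $m\ge5$. Hence $F(v)/v^8$ decreases. It is positive at $v=3/2$, because there $(v/3)\tanh v<1/2<\delta_3$.

### A.3. Log-Concavity for $c\ge1/2$

For $k\ge2$ we have

$$
\frac{p_k^2}{p_{k-1}p_{k+1}}=\prod_{x=b,c}\Big[1-\frac{\sinh^2(x/2)}{\sinh^2(kx/2)}\Big],\qquad\frac{p_k'^2}{p'_{k-1}p'_{k+1}}=\Big[1-\frac1{k^2}\Big]\Big[1-\frac1{(k-1)(2k-1)}\Big].
$$

We must show that the first expression is at least the second. The factor with $x=b$ is at least $1-1/k^2$. For the factor with $x=c$ we use

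$$
\frac{\sinh kv}{\sinh v}=\sum_{j=0}^{k-1}\cosh[(k-1-2j)v]\ge k\Big[1+\frac{(k^2-1)v^2}6\Big].
$$

For $v=c/2\ge1/4$ the square of this ratio is at least $k^2+k^2(k^2-1)/48$. This is at least $(k-1)(2k-1)$ provided $k^2(k^2-1)\ge48(k^2-3k+1)$. The latter is clear for $k=2$ and $k\ge7$. For $k=3,4,5,6$ it reads $72\ge48$, $240\ge240$, $600\ge528$ and $1260\ge912$.

### A.4. The Case $c<1/2$

Here $\delta\le(b^2+c^2)/12<1/24$, so $\omega\equiv\delta/(1+\delta)<1/25$. The lower bound in (19) gives $\theta=\rho/p_1\ge\rho/(1-\rho)$. With (23) it follows that $\rho\le\omega$.

In (16) we choose $\tau=1-\omega=s/2$. Then $\mathcal C-2\le\langle f_k\rangle$, where

$$
\begin{aligned}
f_1&=-\delta+4\tau^2\omega^2\le-\omega+3\omega^2,\\
f_2&=\tau+2\tau^2(1-2\omega)^2-2\le1-13\omega+26\omega^2\le1-11.9\,\omega,\\
f_k&=\frac{2\tau+4\tau^2(k\tau-1)^2}k-2\le\tau^4\Big(4k-10+\frac6k\Big)\le\frac{\tau^4k^2}2\qquad(k\ge3).
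\end{aligned}
$$

The last line uses $0\le k\tau-1\le\tau(k-1)$ and $k[(k-4)^2+4]\ge12$. The bounds on $f_2$ and $f_k$ are positive, so we may insert the upper bound (19) with $\rho\le\omega$:

$$
\frac{\mathcal C-2}{p_1}\le-\omega+3\omega^2+\omega(1-11.9\,\omega)+\frac{8\omega^2\tau^4}{1-4\omega}.
$$

Since $\tau^4\le1-4\omega+6\omega^2$, the last term is below $8.1\,\omega^2$. The right-hand side is therefore below $-0.8\,\omega^2<0$.

## Appendix B. Asymptotics Uniform in the Aspect Ratio

### B.1. Derivation of (8)

For the levels with $n=0$ we write $1/(e^y-1)=1/y+[r(y)-\frac12]$. The bracket is monotonic and bounded, so its sum differs from the corresponding integral by $O(1)$. The terms $1/y$ sum to a difference of digamma functions. Removing a common upper cutoff gives

$$
b\sum_j\frac1{e^{y_{j0}}-1}=\ln\frac1b-\psi(a)+\ln\frac\alpha{1-e^{-\alpha}}+O(b). \tag{B1}
$$

The third term lies between 0 and $\alpha$. Taking $a=1$ and replacing $b$ by $c$, we also obtain $c\sum_{k\ge1}1/(e^{ck}-1)=\ell+\gamma+O(c)$.

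At $\alpha=0$ the levels with $n\ge1$ contribute to $b\nu$ the amount

$$
\sum_k\frac1{k(e^{ck}-1)}+\frac b2\sum_k\frac1{e^{ck}-1}+b\sum_k\frac{r(bk)}{e^{ck}-1}. \tag{B2}
$$

By the modular transformation of Dedekind's eta function, the first sum is $\zeta(2)/c+\frac12\ln(c/2\pi)+O(c)$. The second term is $(\ell+\gamma)/(2\lambda)+O(b)$. The third summand equals $[r(bk)/bk]\,u(ck)/\lambda$, which decreases from $1/(12\lambda)$, so the third term is $J(\lambda)+O(b)$.

Finally, $h(bk)\le1+1/(bk)$ gives

$$
\sum_{j\ge0,\,n\ge1}\frac{E(y_{jn})}{y_{jn}^2}\le\sum_k\frac{k\,h(bk)}{e^{ck}-1}=O\Big(\frac\ell{bc}\Big). \tag{B3}
$$

The left-hand side is the modulus of the $\alpha$-derivative of the population of these levels. Restoring $\alpha>0$ thus changes (B2) by $O(\alpha\ell/c)=O(a\ell/\lambda)$. Adding (B1) and (B2) yields (8).

### B.2. Derivation of (26)–(28)

Let $F$ be smooth and decay exponentially together with its derivatives. Applying the trapezoidal rule first in $j$ and then in $n$ gives, for $b\le c\le1/2$,

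$$
bc\sum_{j,n}F(y_{jn})=\int_0^\infty yF(y)\,dy+\frac{b+c}2\int_0^\infty F(y)\,dy+O(c^2+\alpha).
$$

We use this for $F=E$ and for $F=(E-u)/y=-u'$. For $S_2$ we use (B3) and $0\le1/y^2-E(y)/y^2\le\min\{1/12,1/y^2\}$. Define $D$ and $\xi$ by $1+D=(c/c_0)^2=bc\nu/\zeta(2)$ and $\xi=1/[\lambda\psi'(a)]$. Together with (8) we then have

$$
\begin{aligned}
bcS_0&=6\zeta(3)+\zeta(2)(b+c)+O(c^2+\alpha), & bc(S_1-\nu)&=\zeta(2)+O(c+\alpha),\\
bcS_2&=1/\xi+O(\ell), & \zeta(2)D&=c[\Lambda(c)-\psi(a)]+O(c^2+\alpha\ell).
\end{aligned} \tag{B4}
$$

Since $\nu^{-1/3}=O(c_0^{2/3})$, we have $\kappa\ell_0\to0$.

**Expansion near the peak.** Consider states with $c\asymp c_0$ and $\xi=O(\kappa)$. From $\psi'(a)<1/a+1/a^2$ we get $a/\lambda<\xi(1+1/a)$. This implies $a/\lambda<2\xi$ for $a\ge1$ and $(a/\lambda)^2<2\xi$ for $a<1$, so $a/\lambda\to0$. With $\psi(a)<\ln a-1/(2a)$ it follows that eventually $\Lambda-\psi(a)\ge\ell/2+1/(2a)$. The remainder in the last equation of (B4) is $o(c\ell)$. Hence

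$$
\zeta(2)D=[1+o(1)]\,c\,[\Lambda(c)-\psi(a)]>0. \tag{B5}
$$

Suppose in addition that $D=O(\kappa)$. Then $c=c_0[1+O(\kappa)]$ and $c/a=O(\kappa)$, so $\alpha<\xi(c+c/a)=O(\kappa^2)$. Inserting (B4) into (13) gives $C_*-\mathcal C=C_*D-(b+c)+4\zeta(2)\xi+O(\kappa^2\ell_0)$, that is,

$$
C_*-\mathcal C=\frac{C_*c_0}{\zeta(2)}\Big[\Lambda(c_0)+\frac1{w\psi'(a)}-\psi(a)\Big]-c_0\Big(1+\frac1\lambda\Big)+O(\kappa^2\ell_0). \tag{B6}
$$

**Lower bound on the maximum.** A minimiser $a_*$ in (27) satisfies $-\psi''(a_*)/\psi'(a_*)^3=w$. Because $-\psi''/\psi'^3\asymp a^3/(1+a)^2$, we have $a_*\asymp w^{1/3}+w$. Using $w^{2/3}/\lambda\asymp c_0w^{-1/3}\asymp\nu^{-1/3}$ and $w/\lambda\asymp c_0$, we find $\xi=O(\kappa)$ and $c_0[\Lambda(c_0)-\psi(a_*)]=O(\kappa)$.

At fixed $a=a_*$ the particle number decreases with $c$. By (8) it exceeds $\nu$ at $c=c_0$ and equals $[1+o(1)]\nu/4$ at $c=2c_0$. So there is a state with particle number $\nu$, $a=a_*$ and $c\in(c_0,2c_0)$. By (B5) it has $D=O(\kappa)$. Equation (B6) then gives $\mathcal C=C_*-\Delta+O(\kappa^2\ell_0)$ for this state, with $\Delta=O(\kappa)$.

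**Upper bound on the maximum.** At a maximum we now know that $\mathcal C\ge C_*-O(\kappa)$. Equation (18) then gives $\chi=O(\kappa)$, and (29) gives $\alpha=O(\kappa)$ and $D\ge-o(1)$. Bounding the last sum in (13) by integrals yields

$$
\mathcal C\le\frac{C_*+4c}{1+D},
$$

so that $D\le O(\kappa)$. Thus $c/c_0\to1$. From $bcS_2=\zeta(2)(1+D)/\chi$ and $\kappa\ell_0\to0$ we conclude $\xi=O(\kappa)$.

Therefore (B5) and (B6) apply at the maximum. The right-hand side of (B6) is at least $\Delta-O(\kappa^2\ell_0)$, which proves (26). The relation $0<D=O(\kappa)$ locates the peak.

**Leading order.** For $w\ge1$, the estimate $a_*\asymp w$ gives $G=-\ln w+O(1)$. For $w\le1$,

$$
G=\min_a\Big(\frac{a^2}w+\frac1a\Big)+O(1)=\frac32\Big(\frac2w\Big)^{1/3}+O(1).
$$

With $\ln\lambda=\ln w+\ell_0+O(1)$, both cases combine to

$$
\Lambda(c_0)+G(w)=\frac32\Big(\frac2w\Big)^{1/3}+\frac32\ell_0+O\Big(1+\max\Big\{0,\ln\frac1w\Big\}+\frac{\ell_0}\lambda\Big).
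$$

The remainder is $o(w^{-1/3}+\ell_0)$, because $\ell_0/\lambda\le\ell_0\lambda^{-1/3}\asymp\ell_0c_0^{1/3}w^{-1/3}$. Inserting this into (26) and using (11) yields (28).
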